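\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sym}{\R^{n\times n}_{\mathrm{sym}}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}

\title{Extremality of truncated minors and \v Sver\'ak's integrands:\\ a one-variable proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guerra proved that the positive and negative parts of a minor, and \v Sver\'ak's integrands on symmetric matrices, are extremal among non-negative rank-one convex functions. This settled a conjecture of \v Sver\'ak. We prove both statements by one elementary argument: if such a function $F$ splits as $E_1+E_2$, then $E_1/F$ is constant along rank-one lines in $\{F>0\}$, and hence constant. The classification of null Lagrangians is not needed.
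\end{abstract}

\section{Introduction}

Let $V$ be a finite-dimensional real vector space and let $\D\subset V\setminus\{0\}$ be a set that spans $V$. A \emph{$\D$-line} is a line $A+\R X$ with $A\in V$ and $X\in\D$. A function $V\to\R$ is \emph{$\D$-convex} (or \emph{$\D$-affine}) if it is convex (or affine) on every $\D$-line. A $\D$-convex function $F\ge0$ is \emph{extremal} if, whenever $F=E_1+E_2$ with $E_1,E_2\ge0$ both $\D$-convex, each $E_i$ is a non-negative multiple of $F$.

\emph{Rank-one convexity} is the case where $V$ is $\R^{m\times n}$ or the space $\Sym$ of symmetric matrices, and $\D$ is the set of rank-one matrices in $V$. This set spans $V$: use the matrix units in the first case and the spectral theorem in the second.

For a minor $M$, put $M^\pm=\max(\pm M,0)$. The \emph{index} of a symmetric matrix is the number of its negative eigenvalues. For $A\in\Sym$ and $0\le k\le n$, put
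\[
F_k(A)=\begin{cases}|\det A|&\text{if $A$ has index $k$,}\\ 0&\text{otherwise.}\end{cases}
\]
\v Sver\'ak \cite{Sverak} introduced the $F_k$ and proved that they are quasiconvex. He conjectured that $\det^\pm$ on $\R^{n\times n}$, and the $F_k$ on $\Sym$, are extremal among non-negative quasiconvex functions. Guerra proved the following stronger statement.

\begin{theorem}[{Guerra \cite[Theorem 1.1]{Guerra}}]\label{thm}
For every minor $M$, the functions $M^+$ and $M^-$ are extremal non-negative rank-one convex functions on $\R^{n\times n}$. For $k=0,\dots,n$, the function $F_k$ is an extremal non-negative rank-one convex function on $\Sym$.
\end{theorem}

\paragraph{The known proof.}
The only earlier proof I know is Guerra's. It begins by observing that, in a decomposition $F=E_1+E_2$ of one of these functions, both summands are rank-one affine on the connected open set $\{F>0\}$. It then has three parts \cite[\S\S3--4]{Guerra}.
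\begin{enumerate}
\item A rank-one affine function on a connected open subset of $\R^{n\times n}$ or $\Sym$ is an affine combination of minors. This is obtained by localizing the classification of null Lagrangians of Ball, Currie and Olver \cite{BCO}, using mollification and identities for higher derivatives.
\item For $M^\pm$, the coefficients of all other minors are shown to vanish, using test matrices and a growth argument.
\item For $F_k$, a separate argument with laminates shows that the summands are positively $n$-homogeneous, which leaves only the determinant.
\end{enumerate}

\paragraph{What is new.}
We keep Guerra's opening observation and dispense with all three parts. The new step is to study the quotient $E_1/F$ instead of finding a formula for $E_1$. This reduces the theorem to the extremality of $t\mapsto\max(a+bt,0)$ among non-negative convex functions on $\R$. That one-variable fact is classical (compare \cite{BP} and \cite[\S5]{Guerra}), and we prove it in Step~2 below. The argument uses no derivatives, and it does not even use the continuity of the summands. It gives the following general statement, of which both halves of Theorem~\ref{thm} are special cases.

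\begin{proposition}\label{prop}
Let $P\colon V\to\R$ be continuous and $\D$-affine, and let $\Omega$ be a connected component of $\{P>0\}$. Then $F=P\,\one_\Omega$ is $\D$-convex and extremal.
\end{proposition}

Section~\ref{sec:proof} contains the whole proof of Proposition~\ref{prop} and Theorem~\ref{thm}, and uses no result from the references. Section~\ref{sec:more} records three extensions that follow at once.

\section{The proof}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
\emph{Step 1: $F$ on a line.} Let $L$ be a $\D$-line. If $L$ misses $\Omega$, then $F=0$ on $L$. Otherwise $I=L\cap\{P>0\}$ is an open half-line or all of $L$, since $P$ is affine on $L$. As $I$ is connected and meets the component $\Omega$, we have $I=L\cap\Omega$. Thus $F=\max(P,0)$ on $L$. In both cases $F$ is convex on $L$.

\smallskip
Now let $F=E_1+E_2$ with $E_1,E_2\ge0$ both $\D$-convex, and define
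\[
r=E_1/P\colon\ \Omega\to[0,1].
\]

\emph{Step 2: $r$ is constant along $\D$-lines.} Let $L$ be a $\D$-line that meets $\Omega$. On $I=L\cap\Omega$ the function $E_1=P-E_2$ is both convex and concave, hence affine, and it satisfies $0\le E_1\le P$.
\begin{itemize}
\item If $P$ is constant on $L$, then $I=L$. So $E_1$ is affine and bounded on a whole line, and is therefore constant on it.
\item If $P$ is not constant on $L$, then $P$ is an affine coordinate that identifies $I$ with $(0,\infty)$. So $E_1=\alpha+\beta P$ on $I$ for some $\alpha,\beta\in\R$. Letting $P\downarrow0$ in $0\le E_1\le P$ gives $\alpha=0$.
\end{itemize}
In both cases $r$ is constant on $I$.

\smallskip
\emph{Step 3: $r$ is constant.} Take coordinates on $V$ with respect to a basis contained in $\D$. As a component of an open set, $\Omega$ is open, so each of its points lies in an open coordinate box contained in $\Omega$. We can move between any two points of this box, without leaving it, by changing one coordinate at a time. By Step~2, no such move changes $r$. Thus $r$ is locally constant. Since $\Omega$ is connected, $r$ equals a constant $c\in[0,1]$.

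\smallskip
Outside $\Omega$ we have $0\le E_1\le F=0$. Hence $E_1=cF$ and $E_2=(1-c)F$ on all of $V$.
\end{proof}

To apply the proposition we need two textbook facts, whose proofs we recall.
\begin{itemize}
\item[(a)] \emph{Minors are affine on rank-one lines.} A square submatrix $Y$ of a rank-one matrix has rank at most one. When $\det(B+tY)$ is expanded by multilinearity in the columns, every term containing two columns of $Y$ therefore vanishes.

\item[(b)] \emph{Each of the two sets $\mathrm{GL}_s^\pm=\{B\in\R^{s\times s}:\pm\det B>0\}$ is connected.} Adding a multiple of one row to another can be done along a path on which the determinant is constant. By Gaussian elimination, such operations take any invertible $B$ to $\diag(1,\dots,1,\det B)$. The matrices of this form in $\mathrm{GL}_s^\pm$ make up a half-line.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $M$ be a minor of order $s$. By (a), $P=\pm M$ is rank-one affine. Up to the order of the coordinates, $\{P>0\}=\mathrm{GL}_s^\pm\times\R^{n^2-s^2}$, which is connected by (b). Proposition~\ref{prop} with $\Omega=\{P>0\}$ shows that $M^\pm$ is rank-one convex and extremal.

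Next let $\OO_k\subset\Sym$ be the set of invertible matrices of index $k$, and let $J_k=\diag(-I_k,I_{n-k})$. By Sylvester's law of inertia,
\[
\OO_k=\{GJ_kG^T: G\in\mathrm{GL}_n^+\}.
\]
Here we may require $\det G>0$ because changing the sign of a column of $G$ does not change $GJ_kG^T$. So $\OO_k$ is connected by (b). It is open in $\Sym$ by continuity of the eigenvalues. The sets $\OO_0,\dots,\OO_n$ partition $\{\det\ne0\}$, so they are its connected components.

The function $P=(-1)^k\det$ is rank-one affine by (a), and it equals $|\det|>0$ on $\OO_k$. Hence $\OO_k$ is a component of $\{P>0\}$ and $F_k=P\,\one_{\OO_k}$. Proposition~\ref{prop} shows that $F_k$ is rank-one convex and extremal.
\end{proof}

\section{Extensions}\label{sec:more}

A function on $\R^{m\times n}$ is \emph{separately convex} if it is convex in each matrix entry when the others are fixed. Every rank-one convex function has this property, so part (i) below strengthens the first half of Theorem~\ref{thm}.

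\begin{corollary}
\leavevmode
\begin{itemize}
\item[\textup{(i)}] For every minor $M$ on $\R^{m\times n}$, the functions $M^\pm$ are extremal even among non-negative separately convex functions.
\item[\textup{(ii)}] Let $P$ be an affine combination of minors on $\R^{m\times n}$ or $\Sym$, and let $\Omega$ be a component of $\{P>0\}$. Then $P\,\one_\Omega$ is an extremal non-negative rank-one convex function.
\item[\textup{(iii)}] If $|\det|=E_1+E_2$ on $\Sym$ with $E_1,E_2\ge0$ rank-one convex, then $E_1=\sum_{k=0}^n c_kF_k$ for some $c_0,\dots,c_n\in[0,1]$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), apply Proposition~\ref{prop} with $\D$ the set of matrix units and with the connected set $\Omega=\{\pm M>0\}=\mathrm{GL}_s^\pm\times\R^{mn-s^2}$, where $s$ is the order of $M$. Part (ii) is Proposition~\ref{prop} together with (a). For (iii), note that Steps~2 and~3 use the identity $E_1+E_2=P$ only on $\Omega$. They therefore give $E_1=c_k|\det|$ on each $\OO_k$, with $c_k\in[0,1]$. On $\{\det=0\}$ we have $0\le E_1\le|\det|=0$.
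\end{proof}

For an example of (ii), let $\sigma_k(A)$ be the sum of the principal $k\times k$ minors of $A\in\Sym$, and let $\Gamma_k$ be the component of $\{\sigma_k>0\}$ containing the identity. Then $\sigma_k\one_{\Gamma_k}$ is extremal for $1\le k\le n$. These $k$-Hessian analogues of $F_0$ were studied by Faraco and Zhong \cite{FZ}.

\end{document}
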